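\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bo}{\bar\omega}

\begin{document}

\title{Sharpness of Phase Transitions in Quantum Crystals
with Asymmetric Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a ferroelectric system of quantum anharmonic oscillators on
$\mathbb{Z}^d$ with an arbitrary continuous superquadratic potential. There
is no assumption of symmetry or convexity, and no restriction on the mass or
the coupling. For $d=2$ we prove that if the susceptibility is finite at one
point of the phase diagram, then near this point the pressure is analytic,
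the Gibbs state is unique, and correlations decay exponentially. Hence there
are no transitions of order higher than two, and the singular values of the
external field form a closed set of measure zero. In every dimension we
obtain the same regularity from a bound on one moment, of order $s>d-2$, of
the periodic two-point function. For $d=3$ the second moment suffices. The
proofs use monotone couplings of path measures, entropy estimates, cluster
swapping and reflection positivity.
\end{abstract}

\section{Introduction and Setup}

The Ising ferromagnet has exponentially decaying correlations and an analytic
pressure everywhere off the closure of its coexistence line
\cite{ABF,Ott}. Its susceptibility diverges at the end of this line
\cite{Si,Li}, and its pure phases cluster exponentially along the line
\cite{DGR}. Statements of this kind are referred to as sharpness of the phase
transition. Several of them have recently been extended to wide classes of
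real-valued spins \cite{PV,EHL,GKPPS}. All these results rely on spin-flip
symmetry. For a general single-site potential there is no distinguished value
of the field, no Lee--Yang theorem and no Simon--Lieb inequality. The FKG
inequality survives, and Lebowitz \cite{Le} used it to deduce smoothness of
the pressure from exponential decay, assumed uniformly in a neighborhood.
However, it has not been known how to obtain this decay.

A natural setting for the problem is the quantum anharmonic crystal, a model
of light particles moving in the wells created by heavy ions
\cite{AKKR}. Kargol and Kozitsky \cite{KK} proved that its polarization has a
jump for $d\ge3$ and large mass and coupling, whatever the potential. They
also observed that convexity of the pressure does not prevent the jumps from
being dense. Several notions of a phase transition in this model were then
compared in \cite{KKK}. Three questions about the phase diagram arise. Can
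the jumps be dense? Can the crystal be critical in a whole interval of
fields? Can there be a transition at which the polarization is continuous and
the susceptibility stays finite?

We show that for $d=2$ the answer to all three is no. For $d\ge3$ we prove a
criterion of Simon--Lieb type, which characterizes the singular points by
the two-point function alone.

For a finite set or a torus $\Lambda$, the Hamiltonian is
\begin{equation}\label{H}
H_\Lambda=-J\sum_{\langle xy\rangle}q_xq_y+\sum_{x\in\Lambda}
\Big[\frac{p_x^2}{2m}+\frac a2q_x^2+V_0(q_x)-hq_x\Big].
\end{equation}
The first sum is over the nearest-neighbor bonds of $\Lambda$, the
displacements $q_x$ are scalar, $J,m,a>0$ and $d\geq2$. As in \cite{KK}, we
assume only that $V_0$ is continuous and that
\begin{equation}\label{V}
V_0(q)\ge A_V|q|^{2r}+B_V\qquad\text{for some }r>1,\ A_V>0,\ B_V\in\mathbb R .
\end{equation}
Any positive temperature can be absorbed into the parameters, so we put
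$Z_\Lambda={\rm trace}\,e^{-H_\Lambda}$. The pressure
$p(J,h)=\lim|\Lambda|^{-1}\log Z_\Lambda$ exists along cubes, is the same for
zero and periodic boundary conditions, and is convex \cite{KP}. The
polarization $M=\partial p/\partial h$ exists for all but countably many $h$.
We define the susceptibility at every point by
\begin{equation}\label{chi}
\chi(J,h)=\limsup_{\epsilon\downarrow0}
\frac{p(J,h+\epsilon)+p(J,h-\epsilon)-2p(J,h)}{\epsilon^2}\in[0,\infty].
\end{equation}
It is infinite at each jump of $M$.

Let $\mathcal T$ be the family of tori all of whose sides belong to
$\{N,2N\}$ for some power of two $N\ge4$. For $\Lambda\in\mathcal T$, let
$G_\Lambda(x,y)\ge0$ be the truncated Duhamel function. It is obtained by
letting the field depend on the site and evaluating
$\partial^2\log Z_\Lambda/\partial h_x\partial h_y$ at the constant field
$h$. With $|x|$ the distance to the origin in the torus, set
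\[
\chi_s(J,h)=\sup_{\Lambda\in\mathcal T}\sum_{x\in\Lambda}|x|^sG_\Lambda(0,x).
\]

\begin{definition}\label{reg}
A point $(J,h)$ is regular if it has a neighborhood in which
\begin{itemize}
\item[(a)] the pressure is jointly real-analytic;
\item[(b)] the tempered Euclidean Gibbs measure is unique;
\item[(c)] $G_\Lambda(0,x)\le Ce^{-c|x|}$ for all $\Lambda\in\mathcal T$,
with fixed $C,c>0$.
\end{itemize}
Otherwise it is singular.
\end{definition}

\begin{theorem}\label{T1}
Let $d=2$. The point $(J,h)$ is regular if and only if $\chi(J,h)<\infty$.
\end{theorem}

In particular, if $p(J,\cdot)$ is twice differentiable at one point, it is
analytic near that point. Finite jumps of the susceptibility do not occur,
nor do transitions of third, higher or infinite order.

\begin{corollary}\label{C1}
Let $d=2$. For every $J$, the singular fields form a closed set of Lebesgue
measure zero. Thus $M(J,\cdot)$ is analytic on an open set of full measure,
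and its jumps are nowhere dense.
\end{corollary}

\begin{theorem}\label{T2}
Let $d\ge2$ and $s>d-2$. The point $(J,h)$ is regular if and only if
$\chi_s(J,h)<\infty$. Moreover, $\chi_s\to\infty$ along every sequence of
parameters which tends to a singular point.
\end{theorem}

For $d=3$ one can take $s=2$. Every transition of a three-dimensional crystal
is therefore seen in the curvature of the periodic structure factor at zero
momentum. In any dimension, a bound $G_\Lambda(0,x)\le C|x|^{-\alpha}$ with
$\alpha>2d-2$, at a single point $(J,h)$, implies exponential decay. We do not
know whether Theorem \ref{T1} and Corollary \ref{C1} hold for $d\ge3$.

\section{Proof of the Theorems}

We measure how strongly the boundary of a box influences its center, and
study how this influence changes with the scale. The Propositions below are
known facts. The Lemmas are proved in Section \ref{S3}.

In the path representation \cite{AKKR,KP}, the spin $\omega_x$ is a
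continuous periodic function on $[0,1]$. We write $\|\cdot\|$ for the supremum
norm, $\|\cdot\|_1,\|\cdot\|_2$ for the integral norms, $(\cdot,\cdot)$ for the
scalar product, and $\bo_x=\int_0^1\omega_x(\tau)\,d\tau$. Let $\gamma$ be the
centered Gaussian measure with covariance $(-m\,d^2/d\tau^2+a)^{-1}$, and let
$\nu$ be the probability measure proportional to
$\exp(-\int_0^1V_0(\omega(\tau))d\tau)\,\gamma(d\omega)$. For finite
$D\subset\mathbb Z^d$ put
\begin{equation}\label{pi}
\pi_D^\xi(d\omega)=\frac1{Z_D^\xi}\exp\Big(J\sum_{\langle xy\rangle\cap D\ne\emptyset}
(\omega_x,\omega_y)+h\sum_{x\in D}\bo_x\Big)\prod_{x\in D}\nu(d\omega_x),
\end{equation}
where $\omega=\xi$ off $D$. The law in $D$ depends only on the values of $\xi$
on the outer boundary $\partial D$. We write $\pi^\xi_{D,t}$ when $h$ is
replaced by $t$. The same formula defines a measure $\mu_\Lambda$ on a torus,
and $G_\Lambda(x,y)=\Cov_{\mu_\Lambda}(\bo_x,\bo_y)$. Configurations are
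ordered pointwise.

\begin{proposition}\label{P1}
Increasing square-integrable functions are nonnegatively correlated under
$\pi_D^\xi$ and $\mu_\Lambda$. The measure $\pi_D^\xi$ is stochastically
increasing in $\xi$ and in the field, which may depend on the site.
\end{proposition}

\begin{proposition}\label{P2}
If $p(J,\cdot)$ is differentiable at $h$, there is exactly one tempered Gibbs
measure $\mu$ for the kernels (\ref{pi}). It is translation invariant, it is
the weak limit of $\pi^0_D$ along cubes, and $\mu(\bo_0)=M(J,h)$.
\end{proposition}

From now on $(J,h)$ is fixed and $J$ is dropped from the notation. Positive
constants $c,C$ may depend on the model, but not on volumes, scales or
boundary conditions. The next estimate is uniform for fields in $[h-1,h+1]$.

\begin{lemma}\label{Lmom}
There is $c_0>0$ with the following property. For each $K\ge0$ there is $C_K$
such that, if $A\subset D$ and $\|\xi_y\|\le B$ on $\partial D$, then
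\[
\pi_D^\xi\Big(\exp\sum_{x\in A}\big[c_0\|\omega_x\|^2+K\|\omega_x\|_2^2\big]\Big)
\le\exp\sum_{x\in A}\big[C_K+c_0B^22^{-{\rm dist}(x,D^c)}\big].
\]
The same holds for $\mu_\Lambda$, $\Lambda\in\mathcal T$, with $B=0$.
\end{lemma}

Let $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. Let $\pi_n^\pm$ be the measure in
$\Lambda_n$ with all boundary paths equal to the constant $\pm n$. Set
\begin{equation}\label{delta}
m^\pm(n)=\pi^\pm_n(\bo_0),\qquad \delta(n)=m^+(n)-m^-(n)+e^{-\sqrt n}.
\end{equation}
The last term is there to absorb errors caused by very large displacements.

\begin{lemma}\label{Lreg}
If $\liminf_{L\to\infty}L^{d+1}\delta(L)=0$, then $(J,h)$ is regular.
\end{lemma}

\begin{lemma}\label{Lsq}
For all large $L$, one has $\delta(10L)\le CL^{d-1}\delta(L)^2$.
\end{lemma}

Thus it is enough to find one large scale at which $L^{d-1}\delta(L)$ is
small. The next lemma connects $\delta$ with thermodynamics.

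\begin{lemma}\label{Lfield}
For all large $L$, and all $\epsilon\in(0,1]$ for which $M(h\pm\epsilon)$
exist,
\begin{equation}\label{field}
\delta(100L)\le M(h+\epsilon)-M(h-\epsilon)+\frac{C_1\,\delta(L)}{\epsilon L}.
\end{equation}
\end{lemma}

When $\chi<\infty$, this gives a bound of order $1/L$, which for $d=2$ misses
the required one by a constant factor. The following lemma closes the gap. Its
proof shows that each scale at which $\delta(L)$ is of order $1/L$ contributes
a fixed amount to the sum of the correlations.

\begin{lemma}\label{Lvar}
Let $d=2$. Suppose that $M(h)$ exists and
$\sum_x\Cov_\mu(\bo_0,\bo_x)<\infty$. If $L\delta(L)$ is bounded along a
sequence $L\to\infty$, then $L\delta(100L)\to0$ along it.
\end{lemma}

\begin{lemma}\label{Ltor}
If $\chi_s<\infty$ for some $s>d-2$, then
$\delta(100L)\le CL^{-2/3}\delta(L)$ for all large $L$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{T1}:}
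At a regular point $\chi$ is finite. Conversely, let $\chi<\infty$. By
convexity, there is $K$ such that
\begin{equation}\label{lip}
M(h+\epsilon)-M(h-\epsilon)\le
\frac{p(h+2\epsilon)+p(h-2\epsilon)-2p(h)}{\epsilon}\le K\epsilon
\end{equation}
for all small $\epsilon$ for which the left side is defined. In particular,
$M(h)$ exists.

For finite $A$, tilt $\mu$ by $\exp(\epsilon\sum_{x\in A}\bo_x)$. By
Propositions \ref{P1}, \ref{P2} and Lemma \ref{Lmom}, the tilted mean of
$\bo_0$ is at most $M(h+\epsilon)\le M(h)+K\epsilon$. Differentiating at
$\epsilon=0$ gives $\sum_{x\in A}\Cov_\mu(\bo_0,\bo_x)\le K$. Hence the
correlations are summable.

Put $L_k=100^k$ and $u_k=L_k\delta(L_k)$. Apply (\ref{field}) with $L=L_k$ and
$200C_1\le\epsilon L_k\le400C_1$. By (\ref{lip}), $u_{k+1}\le C+u_k/2$ for
large $k$. So $u_k$ is bounded, and Lemma \ref{Lvar} gives $u_k\to0$.

Now fix a large $k$ and put $v_j=10^jL_k\delta(10^jL_k)$. Lemma \ref{Lsq}
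gives $v_{j+1}\le Cv_j^2$. We may assume $Cv_0\le1/2$, and then
$Cv_j\le2^{-2^j}$. Lemma \ref{Lreg} applies. $\blacksquare$

\medskip\noindent{\bf Proof of Corollary \ref{C1}:}
The regular set is open by definition. A convex function has a second-order
Taylor expansion at almost every point, so $\chi(J,h)<\infty$ for almost
every $h$. $\blacksquare$

\medskip\noindent{\bf Proof of Theorem \ref{T2}:}
Property (c) implies $\chi_s<\infty$. Conversely, if $\chi_s<\infty$, then by
Lemma \ref{Ltor} the sequence $\delta(100^k)$ decays faster than every power
of $100^{-k}$, and Lemma \ref{Lreg} applies. Finally, $\chi_s$ is a supremum
of continuous functions of $(J,h)$. It is thus lower semicontinuous, which
gives the last assertion. $\blacksquare$

\section{Comments and Proof of the Lemmas}\label{S3}

\subsection{Comments on the Propositions and the Method}\label{comm}

Propositions \ref{P1} and \ref{P2} are contained in \cite{KP}; see also
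\cite{AKKR}. Stochastically ordered measures admit an ordered coupling, which
can be chosen measurably in parameters \cite{KKO}.

For Lemmas \ref{Lreg} and \ref{Ltor} we discretize time. A path is replaced by
its values at the points $j/P$, and all integrals over $\tau$ by Riemann sums.
By Mehler's formula, the marginal of $\gamma$ is a Gaussian ring with
ferromagnetic nearest-neighbor couplings. We thus get a classical ferromagnet
with vertices $(x,j)$, whose spatial bonds have coupling $J/P$. In finite
volume, its partition functions and the moments of the $\bo_x$ converge as
$P\to\infty$, by dominated convergence. Proposition \ref{P1} holds for it, and
so do the estimates of Sections \ref{Smom} and \ref{Smain}, with constants
independent of $P$.

The proofs also cover classical ferromagnets whose single-spin law integrates
$e^{Kq^2}$ for every $K$, such as Blume--Capel models and lattice $P(\varphi)$
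fields. One takes $P=1$ and uses the classical form of Proposition \ref{P2},
see \cite{LP,BH}.

Several ingredients come from elsewhere. Integrating the boundary influence
over the field is a central step in the theory of the planar random field
Ising model \cite{AP}. There the borderline decay is overcome by a tortuosity
argument \cite{DX,AHP}, whose place is taken here by Lemma \ref{Lvar}.
Recursions like Lemma \ref{Lsq} are familiar for bounded monotone spins
\cite{MO,HS}. Lemma \ref{Lreg} follows Ott's strategy \cite{Ott} of building a
cluster expansion on coupling from the past, and uses a case of the censoring
inequality \cite{PW}. Lemma \ref{Ltor} uses cluster swapping \cite{Sh} and the
replica expression for the square of a density matrix \cite{HGKM}.

\subsection{Proof of Lemma \ref{Lmom}}\label{Smom}

By Fernique's theorem and (\ref{V}), there is $c_0>0$ such that
$\Theta(\omega)=2c_0\|\omega\|^2+2K\|\omega\|_2^2$ satisfies
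$\nu(e^\Theta)<\infty$ for every $K$. Apply Young's inequality to
$(\omega_x,\xi_y)$ in the numerator of (\ref{pi}), and Jensen's inequality in
the denominator. This gives
\[
\pi^\xi_{\{x\}}(e^{\Theta(\omega_x)})\le
\exp\Big(C+\frac1{4d}\sum_{y\sim x}2c_0\|\xi_y\|^2\Big).
\]
Let $\alpha_x\in[0,1]$ be weights on the sites of $D$ of one parity. These
sites are conditionally independent given the others. By Jensen's inequality,
\[
\pi_D^\xi\big(e^{\sum\alpha_x\Theta(\omega_x)}\big)\le e^{C\sum\alpha_x}\,
\pi_D^\xi\big(e^{\sum2c_0\alpha'_y\|\omega_y\|^2}\big),\qquad
\alpha'_y=\frac1{4d}\sum_{x\sim y}\alpha_x .
\]
Bound $2c_0\|\omega_y\|^2$ by $2c_0B^2$ for $y\notin D$ and by
$\Theta(\omega_y)$ for $y\in D$, and iterate. A unit weight at $x$ spreads as
a random walk stopped on leaving $D$, and is halved at each step. Its total
contribution to the exponent is at most $2C+2c_0B^22^{-{\rm dist}(x,D^c)}$.
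The remaining expectation tends to $1$ by dominated convergence. The
Cauchy--Schwarz inequality, applied to the two parities in $A$, completes the
proof. The same argument works on a torus. $\blacksquare$

\medskip
We record a consequence. If $\Lambda_{2n}\subset D$ and $\|\xi_y\|\le10n$ on
$\partial D$, then
\begin{equation}\label{sand}
\pi_n^-(\bo_x)-Ce^{-n}\le\pi_D^\xi(\bo_x)\le\pi_n^+(\bo_x)+Ce^{-n},
\qquad x\in\Lambda_n .
\end{equation}
Indeed, $\|\omega_y\|\le n$ on $\partial\Lambda_n$ except with probability
$Ce^{-cn^2}$. On this event use Proposition \ref{P1}, and on its complement
the Cauchy--Schwarz inequality. Taking $n=10L$ and $D=x+\Lambda_{100L}$ gives,
for $x\in\Lambda_L$,
\begin{equation}\label{down}
m^+(100L)\le\pi^+_{10L}(\bo_x)+Ce^{-L},\qquad
m^-(100L)\ge\pi^-_{10L}(\bo_x)-Ce^{-L}.
\end{equation}

\subsection{The Main Estimate}\label{Smain}

The planar argument cannot afford even a logarithmic loss from large
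displacements. We therefore compare boundary conditions on a random surface
which avoids them. Below, ${\rm Ent}(\cdot|\cdot)$ is the relative entropy.

\begin{lemma}\label{Lmain}
Let $L$ be large, and let $\zeta\le\zeta'$ be boundary conditions for
$\Lambda_{10L}$ bounded in norm by $10L$. There are a random set
$D\subset\Lambda_{8L}$, random configurations $\eta\le\eta'$ off $D$, an event
$\mathcal G$ and a random variable $X\ge0$ such that
\begin{equation}\label{mix}
\E\,\pi_D^\eta=\pi^\zeta_{\Lambda_{10L}},\quad
\E\,\pi_D^{\eta'}=\pi^{\zeta'}_{\Lambda_{10L}},\quad
\Prob(\mathcal G^c)\le Ce^{-L},\quad \E X\le CL^{d-1}\delta(L).
\end{equation}
On $\mathcal G$ we have $D\supset\Lambda_{4L}$, and each of
\begin{equation}\label{four}
\Big|\log\frac{Z_D^{\eta'}}{Z_D^\eta}\Big|,\quad
\|\pi_D^{\eta'}-\pi_D^\eta\|_{\rm TV},\quad
{\rm Ent}(\pi_D^{\eta'}|\pi_D^\eta),\quad{\rm Ent}(\pi_D^\eta|\pi_D^{\eta'})
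\end{equation}
is at most $CX$, for every value in $[h-1,h+1]$ of the field in $D$.
\end{lemma}

\noindent{\bf Proof:}
We construct $\omega\le\omega'$ with boundary conditions $\zeta,\zeta'$ by
revealing one site at a time. The two spins at the new site are drawn from an
ordered coupling of their conditional laws, given the spins already revealed
in the respective configurations. Proposition \ref{P1} makes this possible.
The next site may depend on everything seen so far. If $U$ is the unrevealed
set, then $\pi_U^\omega$ and $\pi_U^{\omega'}$ are measure-valued martingales.
Hence the two identities in (\ref{mix}) hold at any stopping time.

Call a revealed site $y$ \emph{large} if
$\max(\|\omega_y\|,\|\omega'_y\|)>b$, where $b$ is a constant. First reveal
everything outside $D_0=\Lambda_{8L}$. At stage $j\ge1$, reveal the sites of
$D_{j-1}$ adjacent to its complement. Then keep revealing the neighbors of
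the large sites found during this stage, until no such neighbor is left. Let
$D_j$ be the unrevealed set. Its boundary $\partial D_j$ lies in
$D_{j-1}\setminus D_j$ and has no large site. In particular, these boundaries
are disjoint. Continuing until all sites are revealed defines $\omega$ and
$\omega'$ everywhere.

Choose $j$ uniformly in $\{1,\dots,L\}$, independently of the rest. Let
$D=D_j$, let $\eta,\eta'$ be the restrictions of $\omega,\omega'$ to $D^c$, and
set
\[
X=\sum_{y\in\partial D}\|\eta'_y-\eta_y\|_1,\qquad
\mathcal G=\{D\supset\Lambda_{4L}\}.
\]
By disjointness, and by (\ref{sand}) for the boxes $y+\Lambda_L$,
\[
\E X\le\frac1L\sum_{y\in\Lambda_{8L}}\E(\bo'_y-\bo_y)\le CL^{d-1}\delta(L).
\]
If $\mathcal G$ fails, there is a self-avoiding path in $\Lambda_{8L}$ from its
outermost layer to $\Lambda_{4L}$ with at most $L$ sites that are not large,
one for each stage. It has $k\ge4L$ sites. So in one of the two
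configurations at least $3k/8$ of them have norm above $b$. By Lemma
\ref{Lmom}, the probability of this is at most
\[
CL^{d-1}\sum_{k\ge4L}(4d)^k\exp\big[-\tfrac38k(c_0b^2-C)\big]\le Ce^{-L}
\]
once $b$ is large enough.

Finally, let $\eta_t=\eta+t(\eta'-\eta)$, $0\le t\le1$. The measure
$\pi_D^{\eta_t}$ is $\pi_D^\eta$ tilted by $e^{tY}$, where
$Y=J\sum(\omega_x,\eta'_y-\eta_y)$ and the sum is over adjacent $x\in D$,
$y\in\partial D$. Lemma \ref{Lmom} with $B=b$ gives
$\pi_D^{\eta_t}(|Y|)\le CX$. The $t$-derivative of $\log Z_D^{\eta_t}$ is the
mean of $Y$, and that of $\pi_D^{\eta_t}(E)$ is $\Cov(1_E,Y)$. This bounds the
first two quantities in (\ref{four}). The third equals
$\pi_D^{\eta'}(Y)-\log(Z_D^{\eta'}/Z_D^\eta)$, and the fourth is similar.
$\blacksquare$

\subsection{Proof of Lemmas \ref{Lsq}, \ref{Lfield} and \ref{Lvar}}

For $x\in\Lambda_L$ let $g_x(\omega)=\pi^\omega_{\Lambda_{3L}}(\bo_x)$, and let
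$f_x$ be the point of the interval $[m^-(L),m^+(L)]$ nearest to $g_x$. The
functions $f_x$, $g_x$ and $g_x-f_x$ are increasing and depend only on spins in
$\Lambda_{4L}$. By (\ref{sand}), $|f_x-g_x|\le Ce^{-L}$ unless some spin on
$\partial\Lambda_{3L}$ has norm above $10L$. Hence, by Lemma \ref{Lmom},
\begin{equation}\label{clip}
\pi^\pm_{10L}(f_x)=\pi^\pm_{10L}(\bo_x)+O(e^{-L}).
\end{equation}

\noindent{\bf Proof of Lemma \ref{Lsq}:}
By Lemma \ref{Lmain}, the restrictions of $\pi^+_{10L}$ and $\pi^-_{10L}$ to
$\Lambda_{4L}$ are at total variation distance at most $CL^{d-1}\delta(L)$.
The oscillation of $f_0$ is at most $\delta(L)$. Now use (\ref{clip}) with
$x=0$, and note that $e^{-\sqrt{10L}}\le\delta(L)^2$. $\blacksquare$

\medskip\noindent{\bf Proof of Lemma \ref{Lfield}:}
Apply Lemma \ref{Lmain} with $\zeta=-10L$ and $\zeta'=10L$. On $\mathcal G$,
\[
\int_h^{h+\epsilon}\sum_{x\in D}
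\big[\pi^{\eta'}_{D,t}(\bo_x)-\pi^\eta_{D,t}(\bo_x)\big]dt
=\Big[\log\frac{Z^{\eta'}_{D,t}}{Z^\eta_{D,t}}\Big]_{t=h}^{t=h+\epsilon}\le CX .
\]
All summands are nonnegative, and the means increase with $t$. Therefore
\begin{equation}\label{int}
\sum_{x\in\Lambda_L}\big[\pi^{\eta'}_{D,h}(\bo_x)-
\pi^\eta_{D,h+\epsilon}(\bo_x)\big]\le CX/\epsilon\qquad\text{on }\mathcal G .
\end{equation}
The expectation over $\mathcal G$ of the first term in brackets is
$\pi^+_{10L}(\bo_x)+O(e^{-cL})$.

To treat the second term, add to the revealing procedure a third
configuration $\omega''\ge\omega$, with boundary condition $-10L$ and field
$h+\epsilon$. At each step, draw its spin conditionally on the spin of
$\omega$, from an ordered coupling of the two conditional laws. This does not
alter the law of $(\omega,\omega')$, and $\pi^{\omega''}_{U,h+\epsilon}$ is again
a martingale. Thus
\begin{align*}
\E[\pi^\eta_{D,h+\epsilon}(\bo_x);\mathcal G]
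&\le\E[\pi^{\omega''}_{D,h+\epsilon}(\bo_x);\mathcal G]\\
&\le\pi^{-10L}_{\Lambda_{10L},h+\epsilon}(\bo_x)+Ce^{-cL}
\le M(h+\epsilon)+Ce^{-cL}.
\end{align*}
The last step is (\ref{sand}) at the field $h+\epsilon$, for large cubes with
zero boundary condition, together with Proposition \ref{P2}. Taking
expectations in (\ref{int}) and using (\ref{down}), we get
\[
m^+(100L)\le M(h+\epsilon)+\frac{C\delta(L)}{\epsilon L}+Ce^{-cL}.
\]
Reversing the order gives the corresponding lower bound for $m^-(100L)$ in
terms of $M(h-\epsilon)$. For large $L$, both $e^{-cL}$ and $e^{-10\sqrt L}$
are at most $\delta(L)/L$, and (\ref{field}) follows. $\blacksquare$

\medskip\noindent{\bf Proof of Lemma \ref{Lvar}:}
Suppose that $\delta(L)\le C/L$ and $\delta(100L)\ge c/L$ for arbitrarily
large $L$. The function $F=\sum_{x\in\Lambda_L}f_x$ takes values in an
interval of length $CL$. By (\ref{down}) and (\ref{clip}),
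\[
\pi^+_{10L}(F)-\pi^-_{10L}(F)\ge4c_1L
\]
for some $c_1>0$. One of these two means differs from $\mu(F)$ by at least
$2c_1L$. Suppose it is the first; the other case is the same. Since the range
of $F$ has length $CL$, the event $E=\{|F-\mu(F)|\ge c_1L\}$ has
$\pi^+_{10L}(E)\ge c_2>0$.

We show that $\mu(E)$ is also bounded below. Let $\zeta$ be any boundary
condition bounded by $10L$, and apply Lemma \ref{Lmain} with $\zeta'=10L$.
With probability at least $c_2/2$ we have $\pi_D^{\eta'}(E)\ge c_2/2$. Since
$d=2$, we also have $\E X\le C$. So, with probability at least $c_2/4$,
\[
\mathcal G\text{ holds},\qquad\pi_D^{\eta'}(E)\ge c_2/2,\qquad X\le C/c_2 .
\]
In that case the entropy inequality
\[
\pi_D^{\eta'}(E)\,\log\frac1{\pi_D^\eta(E)}\le
{\rm Ent}(\pi_D^{\eta'}|\pi_D^\eta)+\log2
\]
bounds $\pi_D^\eta(E)$ below by a positive constant. Hence
$\pi^\zeta_{\Lambda_{10L}}(E)\ge c$. Under $\mu$, the boundary spins are bounded
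by $10L$ with probability tending to one. Thus $\mu(E)\ge c$, and
\begin{equation}\label{var}
\sum_{x,y\in\Lambda_L}\Cov_\mu(f_x,f_y)={\rm Var}_\mu F\ge cL^2 .
\end{equation}

On the other hand, $\Cov_\mu(f_x,f_y)\le\delta(L)^2\le C/L^2$. Also,
\[
\Cov_\mu(f_x,f_y)\le\Cov_\mu(g_x,g_y)\le\Cov_\mu(\bo_x,\bo_y).
\]
The first inequality follows from the FKG inequality for $\mu$, since $f_x$
and $g_x-f_x$ are increasing. The second holds because the difference is the
mean of a conditional covariance in $\Lambda_{3L}$, which is nonnegative. Use
the bound $C/L^2$ in (\ref{var}) when $|x-y|\le\kappa L$, and the other bound
for the remaining pairs. This gives
\[
c\le C(\kappa+1/L)^2+\sum_{|x|>\kappa L}\Cov_\mu(\bo_0,\bo_x).
\]
Letting $L\to\infty$ and then $\kappa\to0$ yields a contradiction.
$\blacksquare$

\subsection{Proof of Lemma \ref{Ltor}}

We use the time discretization. A large power of two $N$ is chosen first.
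Then we take $L\gg N$ and a cubic torus $\Lambda^*\in\mathcal T$ of side at
least $100L$. Last, we take $P$ so large that
$\sum_x|x|^sG_\Lambda(0,x)\le\chi_s+1$ in the discretized model, for each of
the finitely many $\Lambda\in\mathcal T$ with $|\Lambda|\le|\Lambda^*|$. No
constant will depend on $P$, so the final inequality passes to the limit.

\emph{Step 1: swapping.}
Take two independent configurations $\omega,\omega'$ and put
$\varphi=\omega'-\omega$. A bond $uv$ with coupling $J_{uv}$ has the weight
\[
w=\exp[J_{uv}(\omega_u\omega_v+\omega'_u\omega'_v)].
\]
Exchanging the two configurations at one endpoint turns $w$ into
$w^*=w\,e^{-J_{uv}\varphi_u\varphi_v}$. Write $w=\min(w,w^*)+(w-w^*)_+$, and call
the bond closed or open according to the term chosen. Given the spins, the
bonds are independent, and $uv$ is open with probability at most
$J_{uv}(\varphi_u\varphi_v)_+$.

The closed weight is invariant under exchange at either endpoint, and the
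open weight under exchange at both. Hence exchanging the configurations on an
open cluster preserves the joint law. Let $\Prob_\Lambda$ denote this law for
two copies of $\mu_\Lambda$. Since $\varphi$ has constant sign on a cluster,
\begin{equation}\label{ES}
2\,\Cov(\omega_u,\omega_v)=\E_\Lambda\big[|\varphi_u\varphi_v|;\,u\leftrightarrow v\big].
\end{equation}

Call an open path \emph{long} if its spatial projection reaches
$\ell^\infty$-distance $N/8$ from its starting point. Suppose that the sides of
$\Lambda$ lie in $\{N,2N\}$. We claim that
\begin{equation}\label{long}
\Prob_\Lambda(\text{there is a long path})\le\epsilon_N,\qquad\epsilon_N\to0 .
\end{equation}
For each direction, there is an integer $k\in[N/32,N/16]$ such that the sum of
$G_\Lambda(x,y)$, over $x$ and $y$ in two lattice hyperplanes at distance $k$,
is at most $CN^{d-2-s}$. This follows by averaging over $k$.

Consider the hyperplanes at the heights $i$ and $i+k$, with $i$ a multiple of
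$N/32$. There are boundedly many such pairs. A long path contains a
self-avoiding piece which, for one of these pairs, begins with a spatial bond
$u'u$ entering the first hyperplane and ends with a spatial bond $vv'$ leaving
the second. By Lemma \ref{Lmom}, $|\varphi|\le\log N$ everywhere, except with
probability $o(1)$. Given the spins, the two end bonds are then both open with
probability at most $(J/P)^2(\log N)^2|\varphi_u\varphi_v|$, independently of
the other bonds. Summing over $u,v$ and using (\ref{ES}), we bound the
probability in (\ref{long}) by $C(\log N)^2N^{d-2-s}+o(1)$. This proves the
claim.

\emph{Step 2: doubling the torus.}
In this step and the next, $Z_\Lambda$ is the normalizing constant of
$\mu_\Lambda$. Let $\Lambda'$ be obtained from $\Lambda$ by doubling one side. A
configuration on $\Lambda'$ is a pair of configurations on $\Lambda$, with $w$
and $w^*$ interchanged on the bonds crossing one seam. Fix a set of open bonds
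containing no long path. Every open cycle then crosses the seam an even
number of times. So there is a set of vertices containing exactly one endpoint
of each open seam bond, and both or neither endpoint of every other open bond.
Exchanging the configurations on this set identifies the contributions of the
given open bonds to $Z_{\Lambda'}$ and to $Z_\Lambda^2$. Therefore, for large
$N$,
\[
Z_{\Lambda'}\ge(1-\epsilon_N)Z_\Lambda^2\ge e^{-1}Z_\Lambda^2 .
\]
Let $\Lambda$ now be the cubic torus of side $N$, and set
$n=|\Lambda^*|/|\Lambda|$. We pass from $\Lambda$ to $\Lambda^*$ by successive
doublings within $\mathcal T$, to each of which the above applies. This gives
\begin{equation}\label{Z}
Z_{\Lambda^*}\ge(Z_\Lambda/e)^n .
\end{equation}

\emph{Step 3: a Peierls bound.}
Tile the tori by closed blocks of side $N/2$, and call a block \emph{bad} if it
contains a long path. The joint law of spins and bonds is reflection positive
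in the hyperplanes bounding the blocks. Indeed, given the variables on the
reflection planes, the two halves are independent mirror copies.

Let $Z^{\rm bad}$ be the partition function of the pair, restricted to all
blocks being bad. Cutting a torus into two mirror halves writes it as
${\rm trace}(SS^*)$, with $S$ the kernel of one half. Doubling the torus in
that direction gives ${\rm trace}((SS^*)^2)\le({\rm trace}\,SS^*)^2$. Hence
$Z^{\rm bad}_{\Lambda^*}\le(Z^{\rm bad}_\Lambda)^n\le(\epsilon_NZ_\Lambda^2)^n$.
By (\ref{Z}), all $2^dn$ blocks of $\Lambda^*$ are bad with probability at most
$(e^2\epsilon_N)^n$. The chessboard estimate \cite{FILS} says that $k$
prescribed blocks are bad with probability at most the power $k/(2^dn)$ of the
probability that all are bad. This is at most $(e^2\epsilon_N)^{k/2^d}$.

Next partition $\Lambda^*$ into cubes of side $N/8$. Call a cube \emph{active}
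if a long path starts in it. To each cube corresponds a distinct block, in one
of $4^d$ translates of the tiling, which is bad whenever the cube is active.
Hence $k$ prescribed cubes are all active with probability at most
$\epsilon^k$, where $\epsilon=(e^2\epsilon_N)^{8^{-d}}$. Fix $N$ so that
$\epsilon$ is sufficiently small.

Let $B$ be the number of $x\in\Lambda_L$ such that some $(x,j)$ is joined by an
open path to the complement of $\Lambda_{2L}$. Each such $x$ lies in a
connected set of at least $cL$ active cubes. Put $t=(N/8)^{-d}$ and sum over
the families of active components of at least this size which meet
$\Lambda_L$. With $Q$ ranging over connected sets of cubes meeting
$\Lambda_L$, we get
\begin{equation}\label{expB}
\E_{\Lambda^*}e^{tB}\le\exp\sum_{|Q|\ge cL}(e\epsilon)^{|Q|}\le1+Ce^{-cL}.
\end{equation}

\emph{Step 4: the boundary influence.}
Put $\mu^*=\mu_{\Lambda^*}$. For a measure $\pi$, let $\langle\cdot\rangle_\pi$
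denote expectation with $\omega'\sim\pi$ and $\omega\sim\mu^*$ independent, and
the bonds drawn as in Step 1. Let $\zeta$ have the law $\mu^*$. It is bounded
by $10L$ on $\partial\Lambda_{10L}$, except with probability $Ce^{-L}$. Apply
Lemma \ref{Lmain} to $\zeta$ and $\zeta'=10L$. On $\mathcal G$, the variational
formula for the entropy and the bound $\log u\le u-1$ give
\[
t\langle B\rangle_{\pi_D^{\eta'}}\le CX+\langle e^{tB}-1\rangle_{\pi_D^\eta}.
\]
We average, using (\ref{mix}), (\ref{expB}) and $B\le|\Lambda_L|$. The result is
$\langle B\rangle_{\pi^+_{10L}}\le CL^{d-1}\delta(L)$. The same holds for
$\pi^-_{10L}$.

The measures $\pi^\pm_{10L}$ and $\mu^*$ have the same conditional laws in
$\Lambda_{4L}$. So clusters contained in $\Lambda_{2L}$ can be swapped, and they
contribute nothing to the mean of $\varphi$. Cutting off at
$|\varphi|=L^{1/3}$ by Lemma \ref{Lmom}, we obtain
\[
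\sum_{x\in\Lambda_L}|\pi^\pm_{10L}(\bo_x)-\mu^*(\bo_x)|
\le L^{1/3}\langle B\rangle_{\pi^\pm_{10L}}+Ce^{-cL^{2/3}}
\le CL^{d-2/3}\delta(L).
\]
Together with (\ref{down}), this proves the lemma. $\blacksquare$

\subsection{Proof of Lemma \ref{Lreg}}

Write $(J_0,h_0)$ for the given point. Choose a large $L$ for which
$L^{d+1}\delta(L)$ is very small, and discretize time with $P$ large. We
sample a truncated model by a local algorithm, and then expand around it.

\emph{Step 1: truncation.}
Let $T\omega=\max(-L,\min(L,\omega))$. Replace each interaction by
$J_0(T\omega_x,T\omega_y)$, and mark the resulting objects with a tilde.
Proposition \ref{P1} and Lemma \ref{Lmom} still hold, with constants
independent of $L$. Now the boundary conditions $\pm L$ are extreme. The
measures $\tilde\pi^\pm_L$ and $\pi_L^\pm$ coincide when conditioned on all
spins having norm at most $L$. By Lemma \ref{Lmom}, this event fails with
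probability at most $Ce^{-cL^2}$ under either measure. Hence
\begin{equation}\label{trunc}
\tilde\pi^+_L(\bo_0)-\tilde\pi^-_L(\bo_0)\le2\delta(L).
\end{equation}

\emph{Step 2: a sweep that forgets its input.}
Let $R$ be the least power of two with $R\ge(d+1)(2L+1)$, and work on a large
torus from $\mathcal T$. A sweep begins with rounds $i=0,\dots,d$. In round
$i$, freeze the sites having a coordinate equal to $i(2L+1)$ modulo $R$, and
resample the remaining cubes from their conditional laws. We do this
coordinate by coordinate, applying conditional quantile functions to
independent uniform variables. By the FKG property, the output $T\omega$ is
then an increasing function of the input $T\omega$. So all outputs lie between
those obtained from the inputs $-L$ and $L$, which we call $\omega^-$ and
$\omega^+$.

Each box $Q=x+\Lambda_L$ lies inside a resampled cube in some round, because
each of the $d$ coordinates rules out at most one round. After that round the
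law of $T\omega^+$ is dominated by the law $\lambda$ of $T\omega$, where
$\omega=L$ off $Q$ and $\omega\sim\tilde\pi_Q^L$ in $Q$. This domination
persists. Indeed, let $W$ be any cube. Under $\lambda$, given the values off
$W$, the values on $W\setminus Q$ are maximal, and those on $W\cap Q$ have
their Gibbs conditional law. So resampling $W$ can only lower $\lambda$. The
same argument applies to $\omega^-$. By (\ref{trunc}), after the last round,
\begin{equation}\label{close}
\E\|T\omega^+_x-T\omega^-_x\|_1\le2\delta(L)\qquad\text{for all }x .
\end{equation}

The sweep ends by resampling all even sites and then all odd sites, as
follows. At $x$, take a Poisson process $(\omega^k,t_k)$ with intensity
$\nu\otimes dt$, $t>0$. Select the $\omega^k$ which minimizes
\[
t_k\exp[-(\sigma,T\omega^k)-h_0\bo^k],\qquad
\sigma=J_0\sum_{y\sim x}T\omega_y .
\]
These numbers form a homogeneous Poisson process, and the selected path has
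the required conditional law. The ratio of the smallest number to the second
smallest is uniform on $(0,1)$. If $\sigma^-\le\sigma\le\sigma^+$, each number
differs from its value at $\sigma^-$ by a factor between $e^{-\kappa}$ and
$e^\kappa$, where $\kappa=L\|\sigma^+-\sigma^-\|_1$. So one and the same path is
selected for all such $\sigma$, except with probability $2\kappa$. At even
sites we use this with $\sigma^\pm$ computed from $\omega^\pm$.

Divide the torus into cubic \emph{cells}, whose side is the least power of two
exceeding $(d+2)R$. For a set $A$ of cells, let $[A]$ consist of $A$ and all
cells touching it. Call a cell $v$ \emph{good} if the selection just described
does not depend on $\sigma$ at any even site within distance one of $v$. The
output on $v$ always depends only on the input and the noise in $[v]$.
Goodness of $v$ depends only on the noise in $[v]$, and on a good cell the
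output does not depend on the input. By (\ref{close}), a cell is bad with
probability at most
\[
\epsilon:=CL^{d+1}\delta(L),
\]
which we may take as small as we please.

\emph{Step 3: coupling from the past.}
Run independent sweeps at the times $0,-1,-2,\dots$. To find the output on $A$
at time $0$, examine the cells of $A$ at that time. Whenever a cell $v$ is bad
at time $-t$, examine the cells of $[v]$ at time $-t-1$. This exploration
terminates almost surely. Since sweeps preserve $\tilde\mu_\Lambda$, it yields
a sample of that measure.

Let $S(A)$ be the union of the sets $[v]$ over all examined cells. The event
$\{S(A)=S\}$, and the sample on $A$ when it occurs, depend only on the noise
attached to $S$. If $k$ bad space-time cells are found, then
$|S(A)|\le3^d|A|+5^dk$. There are at most $2^{|A|}C^k$ possible sets of this
kind. Each is entirely bad with probability at most $\epsilon^{ck}$, because
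the dependence has finite range. Here and in the next display, $c$ and $C$
depend only on $d$. Consequently,
\begin{equation}\label{tail}
\Prob(S(A)=S)\le C^{|S|}\epsilon^{\,c(|S|-3^d|A|)_+}.
\end{equation}

\emph{Step 4: expansion.}
Let $J$ and the site-dependent fields $h_x$ be complex, within $e^{-L}$ of
$J_0$ and $h_0$. The ratio of the true partition function to the truncated one
is $\tilde\mu_\Lambda(\prod_b(1+f_b))$, where for a bond $b=\langle xy\rangle$
\[
1+f_b=\exp\Big[J(\omega_x,\omega_y)-J_0(T\omega_x,T\omega_y)
+\frac{(h_x-h_0)\bo_x+(h_y-h_0)\bo_y}{2d}\Big].
\]
The exponent is bounded in modulus by $C(1+\|\omega_x\|_2^2+\|\omega_y\|_2^2)$.
This bound gains a factor $e^{-L}$ if both spins have norm at most $L$. Hence
\[
|f_b|\le Ce^{-L}\exp\sum_{z\in b}
\Big[C\|\omega_z\|_2^2+\frac{c_0}{4d}\|\omega_z\|^2\Big].
\]
By Lemma \ref{Lmom}, a product of $k$ distinct $f_b$ has
$L^2(\tilde\mu_\Lambda)$-norm at most $(Ce^{-L})^k$. Assign each bond to the
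cell of its lower endpoint, and put $F_v=\prod_{b\in v}(1+f_b)-1$ and
$F_A=\prod_{v\in A}F_v$. A cell has $O(L^d)$ bonds. So for large $L$ the
$L^2$-norm of $F_A$ is at most $\epsilon^{|A|}$.

Expand $\prod_v(1+F_v)=\sum_AF_A$, and decompose each term according to
$S([A])$. Disjoint sets of cells carry independent noise. The ratio of the
partition functions therefore equals the sum, over families of mutually
non-touching connected sets $S$ of cells, of the products of the weights
\[
z(S)=\sum_{A\subset S}\E\big[F_A;\,S([A])=S\big].
\]
By the Cauchy--Schwarz inequality and (\ref{tail}),
$|z(S)|\le(C\epsilon^c)^{|S|}$, with constants depending only on $d$.

For small $\epsilon$, the Koteck\'y--Preiss theorem \cite{KoP} now shows that
the ratio does not vanish and that its logarithm is a sum over clusters of the
sets $S$. Moreover, the clusters of total size at least $k$ which contain a
given cell contribute at most $e^{-k}$ in absolute value. Thus
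$\log[Z_\Lambda(J,(h_x))/Z_\Lambda(J_0,h_0)]$ is holomorphic and bounded by
$C|\Lambda|$. The weight $z(S)$ involves only the fields in $S$. So, by
Cauchy's estimate, the mixed derivative of this logarithm in $h_x$ and $h_y$ is
at most $Ce^{-c|x-y|}$ on a smaller polydisc. These constants depend on $L$,
but not on $\Lambda$ or $P$.

Let $P\to\infty$, and then let $\Lambda$ grow through cubic tori. Vitali's
theorem gives property (a) of Definition \ref{reg}, and Proposition \ref{P2}
then gives (b). The bound on the mixed derivatives gives (c), the finitely
many small tori being absorbed into the constant. $\blacksquare$

\end{document}
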